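\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{objective}{Objective}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cI}{c_{\mathrm{I}}}
\newcommand{\cloc}{c_{\mathrm{loc}}}
\newcommand{\yd}{y_{\mathrm{d}}}
\allowdisplaybreaks

\title{Input-to-state stable adaptive MPC\\ for uncertain nonlinear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study setpoint tracking for constrained nonlinear systems with unknown time-varying parameters and noisy state measurements. K\"ohler showed that certainty-equivalent model predictive control (MPC) with least-mean-square adaptation bounds the cumulative squared tracking error by the noise energy and the path length $\sum_k\|\Delta\theta_k\|$ of the parameters. We keep this MPC and replace the adaptation by a periodic least-squares fit on a moving window. The closed loop becomes exponentially input-to-state stable, with a linear gain in the noise and in the parameter increments. In particular, the path length is replaced by $\sum_k\|\Delta\theta_k\|^2$, and the exponent two is optimal. Neither persistent excitation, linear parametrization, nor a convex parameter set is needed. The result is global for open-loop stable systems. For unstable systems it is regional, but the parameter set may be arbitrarily large. The global result rests on nominal stabilizability and on one identifiability condition for the setpoint, and we prove that both are necessary for any controller. In K\"ohler's setting, the identifiability condition holds whenever the constraints admit a strictly feasible steady state. Without such a steady state, we give an example in which no controller achieves any exponent larger than one.
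\end{abstract}

\section{Introduction}
Adaptive control is used when a model is too uncertain for one fixed controller, often because the plant changes during operation. A guarantee should then state how the tracking error depends on the rate of change. In this paper, we determine this dependence for nonlinear systems with input constraints and soft state constraints.

\emph{Adaptive MPC:}
Most adaptive MPC schemes are robust schemes whose uncertainty set is refined online, e.g., \cite{LCA,DB}. Nonlinear offset-free MPC is robustly stable with respect to the increments of a persistent disturbance, provided that the plant--model mismatch is small~\cite{KR}. The work closest to ours is by K\"ohler~\cite{K}, who combines a tracking MPC with least-mean-square (LMS) adaptation. For open-loop stable, linearly parametrized systems with arbitrarily large uncertainty, \cite[Thm.~4]{K} bounds the cumulative squared tracking error and constraint violation by
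\[
\sum\nolimits_k\big(\|w_k\|^2+\|v_k\|^2+\|\Delta\theta_k\|\big),
\]
up to a constant factor and an initial term. Here $w$ is the disturbance, $v$ the measurement noise, and $\Delta\theta$ the parameter increment. For unstable systems, \cite[Thm.~7]{K} gives the same bound for small parameter sets. With a drift of size $\epsilon$ per step, this yields a root-mean-square error of order $\sqrt\epsilon$. It also leaves room for bursts~\cite{And} whose size does not shrink with $\epsilon$.

\emph{Finite gains in adaptive control:}
More is known for linear plants without constraints. Morse's supervisory control with dwell-time switching gives finite gains for setpoint tracking, even with a continuum of models~\cite{M97,M04}. Miller and Shahab obtain exponential stability and convolution bounds with the projection algorithm~\cite{MS}; see~\cite{Sh} for setpoint tracking. Slow parameter variation is treated in~\cite{VL,SM}. These analyses rely on the linearity of the plant.

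\emph{Least-squares adaptation for nonlinear systems:}
Karafyllis, Kontorinaki, and Krstic~\cite{KKK} combine certainty equivalence with event-triggered batch least squares for constant parameters that enter linearly. Li~\cite{Li} proves time-averaged tracking guarantees for nonlinearly parametrized stochastic systems, with constant parameters and unconstrained inputs. We are not aware of a finite gain from parameter increments to tracking error for constrained nonlinear systems with large uncertainty.

\emph{Contribution:}
We combine the MPC of~\cite{K} with a moving-window least-squares estimate that is held constant between updates, and we prove the following.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The tracking error satisfies a global exponential convolution bound in $w$, $v$, and $\Delta\theta$ (Theorem~\ref{thm:main}). Hence a drift of size $\epsilon$ causes an error of order $\epsilon$ at every time, and $\|\Delta\theta_k\|$ in the bound above is replaced by $\|\Delta\theta_k\|^2$. The parameters may enter nonlinearly and range over any compact set.
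\item Such a bound is achievable if and only if each model is stabilizable in a uniform sense and the setpoint is identifiable (Theorem~\ref{thm:iff}).
\item For unstable systems, the bound holds regionally for parameter sets of any size (Theorem~\ref{thm:regional}).
\item Identifiability follows from the assumptions of~\cite{K} and a Slater condition (Proposition~\ref{prop:ident}). The Slater condition cannot simply be dropped: under the assumptions of~\cite{K} alone, the exponent one is optimal (Proposition~\ref{prop:degenerate}). The LMS controller fails to improve on this exponent even in a regular scalar example (Proposition~\ref{prop:LMS}).
\end{enumerate}
Several ingredients are borrowed. Holding a best-fitting model for a dwell time is Morse's idea. Counting the occasions on which a well-fitting model can predict badly is related to the arguments in~\cite{KKK,Li} and to the eluder dimension~\cite{RVR}. The nominal MPC analysis follows~\cite{GP,Lim,SKA,K}. The new step is a count that holds \emph{relative to the current tracking error}, at an equilibrium that is itself unknown and moving.

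\emph{Notation:}
We write $\|x\|$ for the Euclidean norm, $\|x\|_Q^2=x^\top Qx$, and $\|x\|_{\X}$ for the distance from $x$ to a set $\X$. The integers in $[a,b]$ are denoted by $\mathbb I_{[a,b]}$. The extreme eigenvalues of $Q$ are $\sigma_{\min}(Q)$ and $\sigma_{\max}(Q)$. In proofs, $C$ denotes a constant that depends only on the system and the design and may change from line to line.

\section{Problem setup and proposed approach}
\label{sec:setup}

\subsection{Problem setup}
As in~\cite{K}, the plant is
\begin{equation}\label{eq:sys}
x_{k+1}=f(x_k,u_k,\theta_k,w_k),\qquad \hat x_k=x_k+v_k,\qquad y_k=h(x_k,u_k,\theta_k),
\end{equation}
with state $x_k\in\R^{n_x}$, measurement $\hat x_k$, and input $u_k\in\U\subseteq\R^{n_u}$. The unknown parameter $\theta_k$ lies in a known set $\Theta\subset\R^{n_\theta}$, and $\Delta\theta_k=\theta_{k+1}-\theta_k$. The soft state constraint is $\X=\{x:D_ix\le d_i,\ i\in\mathbb I_{[1,r]}\}$. We abbreviate
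\[
z=(x,u)\in\Z:=\R^{n_x}\times\U,\qquad \hat z_k=(\hat x_k,u_k),\qquad F(z,\theta)=f(x,u,\theta,0).
\]
A \emph{causal controller} is a deterministic rule that computes $u_k\in\U$ from an initial estimate $\hat\theta_0\in\Theta$ and from $\hat x_0,\dots,\hat x_k$.

A \emph{setpoint} for $\theta$ is a pair $s=(z_s,y_s)$ with $z_s=(x_s,u_s)\in\X\times\U$, $F(z_s,\theta)=x_s$, and $y_s=h(z_s,\theta)$. For each $\theta$, a non-empty compact set $\Ss(\theta)$ of setpoints is given. We call $\Ss$ \emph{complete} if $\Ss(\theta)$ consists of all setpoints with $u_s$ in a fixed set $\bar\U\subseteq\U$; this is the case in~\cite{K}. Given a target $\yd$ and a weight $T\succ0$, the optimal setpoint $(\bar z_\theta,\bar y_\theta)$, with $\bar z_\theta=(\bar x_\theta,\bar u_\theta)$, minimizes $\|y_s-\yd\|_T^2$ over $\Ss(\theta)$. Taking each $\Ss(\theta)$ to be a single point covers any prescribed family of equilibria.

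For $p\ge1$, consider the bound
\begin{align}
\sum_{k=0}^{K-1}\big[\|y_k-\bar y_{\theta_k}\|^2+\|x_k\|_\X^2\big]
\le{}& C_1\sum_{k=0}^{K-1}\big[\|w_k\|^2+\|v_k\|^2+\|\Delta\theta_k\|^p\big]\notag\\
&+C_2\big(\|\theta_0-\hat\theta_0\|^2+\|x_0-\bar x_{\theta_0}\|^2\big)\quad\text{for all }K.\label{eq:Bp}
\end{align}
For bounded $\Theta$, it becomes stronger as $p$ increases. The main theorem of~\cite{K} gives $p=1$ for initial states and noise in known compact sets. We aim for a pointwise bound, which implies $p=2$. Let
\[
\mu_k=\|w_k\|+\|v_k\|+\|\Delta\theta_k\|,\qquad \E_0=\|x_0-\bar x_{\theta_0}\|+\|\bar z_{\hat\theta_0}-\bar z_{\theta_0}\|.
\]

\begin{objective}[Global]\label{obj:global}
Find a causal controller and constants $C,\bar\delta>0$, $\lambda\in(0,1)$ such that
\begin{equation}\label{eq:ISS}
\|z_k-\bar z_{\theta_k}\|\le C\lambda^k\E_0+C\sum_{j=0}^k\lambda^{k-j}\mu_j\qquad\text{for all }k\ge0,
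\end{equation}
for all $x_0$, $\hat\theta_0$, $w$, $v$, and all sequences $\theta_k\in\Theta$ with $L_1\|\Delta\theta_k\|\le\bar\delta$.
\end{objective}
The constant $L_1$ is defined in Assumption~\ref{ass:reg}. It is zero for the globally Lipschitz models of~\cite[Thm.~4]{K}, and then the parameters may vary arbitrarily fast. For unstable systems with bounded inputs, only a regional version is possible.

\begin{objective}[Regional]\label{obj:regional}
Achieve~\eqref{eq:ISS} for small $\mu_k$ and suitable initial conditions, without restricting the size of $\Theta$.
\end{objective}

\subsection{Proposed approach \& Outline}
The controller refits the model every $\tau$ steps and otherwise runs a certainty-equivalent MPC. Section~\ref{sec:adapt} shows that, among many consecutive fits, only a bounded number predict badly relative to the tracking error. Section~\ref{sec:global} shows that each of the other fits halves the error, while a bad fit increases it by a bounded factor. This yields Objective~\ref{obj:global}. Section~\ref{sec:regional} treats Objective~\ref{obj:regional}. Sections~\ref{sec:disc} and~\ref{sec:ex} contain a discussion and examples. The proofs are in the appendix.

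\subsection{Technical assumptions}
\begin{assumption}[Regularity]\label{ass:reg}
The set $\Theta$ is compact, and $\U$ is closed and convex. The Jacobian $\partial_zF$ exists on a neighbourhood of $\Z$ and is continuous in $(z,\theta)$. There are $L\ge1$ and $L_1\ge0$ such that, for all $z,z'\in\Z$, $\theta,\theta'\in\Theta$, and $w$,
\begin{gather*}
\|f(x,u,\theta,w)-F(z',\theta)\|\le L(\|z-z'\|+\|w\|),\qquad \|h(z,\theta)-h(z',\theta)\|\le L\|z-z'\|,\\
\|F(z,\theta)-F(z,\theta')\|\le(L+L_1\|z\|)\|\theta-\theta'\|.
\end{gather*}
\end{assumption}

\begin{assumption}[Setpoint sets]\label{ass:set}
For each $\theta$, the set $\Y(\theta)=\{y_s:s\in\Ss(\theta)\}$ is convex. There is $L_g\ge0$ such that $\|z_s-z_{s'}\|\le L_g\|y_s-y_{s'}\|_T$ for all $\theta$ and all $s,s'\in\Ss(\theta)$.
\end{assumption}

Both follow from~\cite[Asm.~1, 3a, 3b]{K}. Assumption~\ref{ass:set} is void if each $\Ss(\theta)$ is a single point. The central condition is the following.

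\begin{assumption}[Identifiable setpoint]\label{ass:ident}
There is $\cI\ge1$ such that
\begin{equation}\label{eq:ident}
\|\bar z_\theta-\bar z_{\theta'}\|\le\cI\,\|F(\bar z_\theta,\theta')-\bar x_\theta\|\qquad\text{for all }\theta,\theta'\in\Theta.
\end{equation}
\end{assumption}
In words, if the optimal setpoint of one model is nearly an equilibrium of a second model, then it is nearly the optimal setpoint of the second model. The parameter itself need not be identifiable. This is a quantitative form of a classical requirement: models that agree in closed loop should prescribe the same control (cf.~\cite{Pol}).

The next result connects~\eqref{eq:ident} to the setting of~\cite{K}. It uses the matrix
\[
\mathcal P(z,\theta)=\begin{pmatrix}\partial_xF-I&\partial_uF\\ \partial_xh&\partial_uh\end{pmatrix}
\]
and the stabilizability condition of Section~\ref{sec:mpc} (Assumption~\ref{ass:stab}).

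\begin{proposition}\label{prop:ident}
Let Assumptions~\ref{ass:reg} and~\ref{ass:set} hold and let $\Ss$ be complete. Suppose that $h$ is continuously differentiable and independent of $\theta$, that $\bar y_\theta=\yd$ for all $\theta$, and that $\theta\mapsto\bar z_\theta$ is continuous.
\begin{enumerate}[label=\alph*),itemsep=0pt]
\item If $\mathcal P(\bar z_\theta,\theta)$ has full column rank for all $\theta$, then Assumption~\ref{ass:ident} holds.
\item This rank condition holds if Assumption~\ref{ass:stab} holds and each $\Ss(\theta)$ contains a setpoint with $z_s$ in the interior of $\X\times\bar\U$ (Slater condition).
\end{enumerate}
\end{proposition}
Feasibility of $\yd$ and continuity of $\bar z_\theta$ follow from~\cite[Asm.~3a, 3c]{K}. The optimal setpoint may lie on the boundary of the constraints. Theorem~4 of~\cite{K} is stated for $h(x,u,\theta)$, but its proof uses an output map that is independent of $\theta$, and we read it in this way. Section~\ref{sec:ex_target} shows that some such restriction is needed.

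\section{Parameter adaptation}
\label{sec:adapt}
Fix a dwell time $\tau\ge1$ and a window length $H=P\tau$ with an integer $P\ge1$. The residual of a parameter $\theta$ at time $j$ is
\[
r_j(\theta)=\hat x_{j+1}-F(\hat z_j,\theta).
\]
Time is divided into \emph{epochs} $\mathcal I_i=\mathbb I_{[i\tau,(i+1)\tau-1]}$. We set $\hat\theta_k=\vartheta_i$ for $k\in\mathcal I_i$, where $\vartheta_0=\hat\theta_0$ and
\begin{equation}\label{eq:LS}
\vartheta_i\in\arg\min_{\theta\in\Theta}\ \sum_{j=\max\{i\tau-H,0\}}^{i\tau-1}\|r_j(\theta)\|^2,\qquad i\ge1.
\end{equation}
Without excitation the minimizer is typically not unique, and any minimizer may be used.

\begin{theorem}\label{thm:LS}
Let Assumption~\ref{ass:reg} hold and fix $B\ge0$. For every $\delta>0$ there are constants $n_\delta$ and $c_\delta$, independent of $\tau$ and $P$, with the following property. Take any data sequence $\hat z_k\in\Z$, any $i_0\ge1$, any $\theta^\circ\in\Theta$, and any $z^\circ\in\Z$ with $\|z^\circ\|\le B$. Define $\eta\ge0$ by
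\begin{equation}\label{eq:eta}
\eta^2=\sum_{j=\max\{i_0\tau-H,0\}}^{i_0\tau+H-1}\|r_j(\theta^\circ)\|^2 .
\end{equation}
Then every $i\in\mathbb I_{[i_0,i_0+P-1]}$ satisfies $\|r_{i\tau-1}(\vartheta_i)\|\le\eta$, and all but at most $n_\delta$ of these $i$ satisfy
\begin{equation}\label{eq:good}
\|r_k(\vartheta_i)\|\le\delta\big(\|\hat z_k-z^\circ\|+\|\hat z_{i\tau-1}-z^\circ\|\big)+c_\delta\eta\qquad\text{for all }k\in\mathcal I_i.
\end{equation}
If $F$ is affine in $\theta$, one can take $n_\delta=n_\theta$ for every $\delta$.
\end{theorem}
We call an epoch \emph{good} if it satisfies~\eqref{eq:good}. Note that $\vartheta_i$ is computed before the data of epoch $i$ are seen, so~\eqref{eq:good} bounds a true prediction error. Apart from the noise term, this error is a small \emph{fraction} of the distance to $z^\circ$, however small that distance is.

\begin{remark}[Inexact minimization]
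It suffices to solve~\eqref{eq:LS} up to a fixed factor of the optimal cost. In all proofs, $\eta$ is then replaced by a fixed multiple of itself.
\end{remark}

\section{Adaptive tracking for globally stabilizable systems}
\label{sec:global}
We first recall the MPC and derive the three properties that we need. These steps also cover the regional case. We then prove the main result and its converse.

\subsection{Certainty-equivalent tracking MPC}
\label{sec:mpc}
The MPC is the one from~\cite{K}. With $Q,R\succ0$ and $q_i>0$, the stage cost is
\[
\ell(z,s)=\|x-x_s\|_Q^2+\|u-u_s\|_R^2+\sum\nolimits_iq_i\max\{D_ix-d_i,0\}^2 .
\]
Let $\kappa(x,\theta,s)\in\U$ be a rollout feedback that is Lipschitz in $(x,s)$, uniformly in $\theta$, with $\kappa(x_s,\theta,s)=u_s$. For $\mathbf u\in\U^n$, let $\tilde z_k=(\tilde x_k,\tilde u_k)$ be the prediction of the model $F(\cdot,\theta)$ from $\tilde x_0=x$ that applies $\mathbf u$ for $n$ steps and $\kappa$ afterwards. For a rollout length $M\ge0$ and a weight $\omega>0$, set
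\[
\J_n(x,\theta,\mathbf u,s)=\sum_{k=0}^{n-1}\ell(\tilde z_k,s)+\omega\sum_{k=n}^{n+M-1}\ell(\tilde z_k,s).
\]
The MPC with horizon $N$ solves
\begin{equation}\label{eq:MPC}
V(x,\theta)=\min_{\mathbf u\in\U^N,\ s\in\Ss(\theta)}\J_N(x,\theta,\mathbf u,s)+\phi(s),\qquad \phi(s)=\|y_s-\yd\|_T^2-\|\bar y_\theta-\yd\|_T^2 .
\end{equation}
The constant subtracted in $\phi$ does not affect the minimizers. A minimizer $(\mathbf u^\star,s^\star)$ exists by continuity and coercivity, and $\pi(x,\theta)$ denotes its first input. The adaptive controller is
\begin{equation}\label{eq:ctrl}
u_k=\pi(\hat x_k,\hat\theta_k),\qquad\text{with $\hat\theta_k$ from~\eqref{eq:LS}}.
\end{equation}

\begin{assumption}[Cost controllability]\label{ass:stab}
There are $\gamma\ge1$ and $\cloc\in(0,\infty]$ such that
\[
\min_{\mathbf u\in\U^n}\J_n(x,\theta,\mathbf u,s)\le\gamma\|x-x_s\|_Q^2
\]
for all $n\ge1$, $\theta\in\Theta$, $s\in\Ss(\theta)$, and $x$ with $\|x-x_s\|_Q^2\le\cloc$.
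\end{assumption}
Since $x_s\in\X$, we have $\ell(z,s)\le C\|z-z_s\|^2$. Summing a geometric series therefore verifies Assumption~\ref{ass:stab} in both cases of~\cite{K}. Open-loop exponential stability \cite[Asm.~5]{K} gives $\cloc=\infty$ with $\kappa=u_s$. A locally exponentially stabilizing $\kappa$ \cite[Asm.~6]{K} gives a finite $\cloc$.

\subsection{Nominal stability and inherent robustness}
Choose a level $\bar\J\in(0,\infty]$, finite if $\cloc$ is finite. Let $\bar\gamma=\max\{\gamma,\bar\J/\cloc\}$, with $\bar\gamma=\gamma$ if $\cloc=\infty$. We call the MPC \emph{admissible at level $\bar\J$} if there is $\alpha\in(0,1]$ such that
\begin{equation}\label{eq:RDP}
V\big(F(x,\pi(x,\theta),\theta),\theta\big)\le V(x,\theta)-\alpha\,\ell\big((x,\pi(x,\theta)),s^\star\big)\quad\text{whenever }V(x,\theta)\le\bar\J .
\end{equation}

\begin{proposition}\label{prop:RDP}
Under Assumptions~\ref{ass:reg} and~\ref{ass:stab}, the MPC is admissible at level $\bar\J$ for every $N>1+\gamma\bar\gamma$.
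\end{proposition}
Theorems~2 and~5 of~\cite{K} establish~\eqref{eq:RDP} for shorter horizons. Our results use only~\eqref{eq:RDP}, so they cover those designs as well.

\begin{theorem}\label{thm:W}
Let Assumptions~\ref{ass:reg}, \ref{ass:set}, and~\ref{ass:stab} hold, and let the MPC be admissible at level $\bar\J$. There are $c_0>0$, $c\ge1$, and $\rho\in(0,1)$ such that $W=c_0\sqrt V$ and $\bar W=c_0\sqrt{\bar\J}$ satisfy, for all $x,x',\theta$,
\begin{subequations}
\begin{align}
&W(\bar x_\theta,\theta)=0,\qquad |W(x,\theta)-W(x',\theta)|\le c\|x-x'\|,\label{eq:W1}\\
&\|(x,\pi(x,\theta))-\bar z_\theta\|\le W(x,\theta),\label{eq:W2}\\
&W\big(F(x,\pi(x,\theta),\theta),\theta\big)\le\rho\,W(x,\theta)\quad\text{if }W(x,\theta)\le\bar W.\label{eq:W3}
\end{align}
\end{subequations}
\end{theorem}
Unlike~\cite[Thm.~3]{K}, this needs neither a feasible target nor continuity of $V$ in $\theta$.

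\subsection{Online adaptation}
Assumption~\ref{ass:ident} implies $B:=\sup_\theta\|\bar z_\theta\|<\infty$ (Lemma~\ref{lem:setpoint}); we use Theorem~\ref{thm:LS} with this $B$. With $A=6cL\cI$, choose $\tau$, $\delta$, and $P$, in this order, such that
\begin{equation}\label{eq:design}
A^2\rho^{\tau-1}\le\frac14,\qquad \delta=\frac{1-\rho}{8A^{\tau+1}},\qquad P\ge2+n_\delta\log_2(2A^\tau).
\end{equation}
Thus every sufficiently long dwell time works, together with every sufficiently long window. The following is our main result.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:reg}--\ref{ass:stab} hold with $\cloc=\infty$, and let the MPC be admissible at level $\bar\J=\infty$. If $\tau$ and $P$ satisfy~\eqref{eq:design}, then the controller~\eqref{eq:ctrl} achieves Objective~\ref{obj:global} with $\lambda=2^{-1/H}$.
\end{theorem}

\begin{corollary}\label{cor:energy}
Whenever~\eqref{eq:ISS} holds under Assumptions~\ref{ass:reg} and~\ref{ass:ident}, so does~\eqref{eq:Bp} with $p=2$. In particular, under the hypotheses of~\cite[Thm.~4]{K} and the Slater condition, the controller~\eqref{eq:ctrl} achieves~\eqref{eq:Bp} with $p=2$, with constants that do not depend on any bound on $x_0$, $w$, or $v$.
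\end{corollary}

The exponent two is optimal. Consider $x_{k+1}=u_k+\theta_k$ with $y=x$, $\yd=0$, and $\U=\Theta=[-1,1]$. Start from $x_0=0$ and $\hat\theta_0=\theta_0=0$, without noise. If the parameter stays constant, \eqref{eq:Bp} forces $u_0=u_1=0$. A single jump $\Delta\theta_0$ is not visible at time $1$, so it produces $y_2=\Delta\theta_0$. Letting $\Delta\theta_0\to0$ rules out $p>2$.

\subsection{Necessity of the assumptions}
The hypotheses of Theorem~\ref{thm:main} are not an artefact of our design.

\begin{theorem}\label{thm:iff}
Let Assumption~\ref{ass:reg} hold with additive disturbances, $f=F+w$. Let $\bar z_\theta\in\X\times\U$, $\theta\in\Theta$, be any family of equilibria. The following are equivalent.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Some causal controller achieves Objective~\ref{obj:global}.
\item Some causal controller ensures, for all constant $\theta$, for $v=0$, and for all $x_0,\hat\theta_0,w,K$,
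\[
\sum_{k=0}^{K-1}\|z_k-\bar z_\theta\|^2\le C_1\sum_{k=0}^{K-1}\|w_k\|^2+C_2\|x_0-\bar x_\theta\|^2+\beta(\hat\theta_0,\theta),
\]
where $\beta$ is a finite function with $\beta(\theta,\theta)=0$.
\item Assumption~\ref{ass:ident} holds, and there is $\gamma_0$ such that for all $\theta$ and $x_0$ some inputs in $\U$ give $\sum_{k\ge0}\|z_k-\bar z_\theta\|^2\le\gamma_0\|x_0-\bar x_\theta\|^2$ along $x_{k+1}=F(z_k,\theta)$.
\item The controller~\eqref{eq:ctrl}, with $\Ss(\theta)$ reduced to the setpoint at $\bar z_\theta$, $M=0$, and suitable $N,\tau,P$, achieves Objective~\ref{obj:global}.
\end{enumerate}
\end{theorem}
So if any controller has a finite energy gain for constant parameters, then certainty-equivalent MPC with least squares has the pointwise bound for varying parameters.

\section{Adaptive tracking for locally stabilizable systems}
\label{sec:regional}
We now allow a finite $\cloc$. The MPC and the adaptation are unchanged. In part~b) below, the controller holds $\hat\theta_0$ up to a time $k_0$ and then starts~\eqref{eq:LS}, treating $k_0$ as time zero.

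\begin{theorem}\label{thm:regional}
Let Assumptions~\ref{ass:reg}--\ref{ass:stab} hold, let the MPC be admissible at a finite level $\bar\J$, and let $\tau$ and $P$ satisfy~\eqref{eq:design}. There are $\epsilon>0$ and $k_0\ge0$ such that~\eqref{eq:ISS} holds, with uniform constants, if $\mu_k\le\epsilon$ for all $k$ and one of the following holds:
\begin{enumerate}[label=\alph*),itemsep=0pt]
\item $\E_0\le\epsilon$;
\item $V(\hat x_0,\hat\theta_0)\le\bar\J$, $\|\hat\theta_0-\theta_0\|\le\epsilon$, and the adaptation starts at time $k_0$.
\end{enumerate}
\end{theorem}
In both cases $\Theta$ is arbitrary, and $\theta_k$ may drift through all of it. Part~b) has the region of attraction of~\cite[Thm.~7]{K}, which requires $\Theta$ itself to be small. In part~a), even $\hat\theta_0-\theta_0$ may be large. Only the initial guess of the \emph{equilibrium} must be accurate, and the initial feedback may be destabilizing.

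An accurate initial equilibrium cannot be dispensed with. Consider $x_{k+1}=2x_k+u_k+\theta$ with $|u_k|\le1$, $|\theta|\le0.9$, and $x_0=0$. Whatever $u_0$ is, one of the values $\theta=\pm0.9$ gives $|x_1|\ge0.9$. From then on $|x_{k+1}|\ge2|x_k|-0.1$ for all inputs.

\section{Discussion}
\label{sec:disc}

\subsection{Proposed design \& properties}
By~\eqref{eq:ISS}, the errors converge exponentially when the parameter is constant and there is no noise. They converge to zero when $\mu_k\to0$, even if the path length is infinite. After the transient, the constraint violation is at most a multiple of $\sup_k\mu_k$ at every time. The design uses no bound on the initial state or the noise. Infeasible targets and parameter-dependent outputs are allowed whenever~\eqref{eq:ident} holds.

These guarantees have a price. Problem~\eqref{eq:LS} is a convex quadratic program for affine parametrizations and polytopic $\Theta$, but it is non-convex in general, whereas an LMS step is a single projection. The thresholds~\eqref{eq:design} are conservative. For affine parametrizations, a window of order $n_\theta\tau^2\log A$ suffices, while in general $n_\delta$ is a covering number of $\Theta$. Our constant $C$ grows at least exponentially with $n_\delta$, and the radius $\epsilon$ in Theorem~\ref{thm:regional} shrinks accordingly. We make no claim that these constants are sharp, and over a short time the bound of~\cite{K} may be the smaller one. Finally, Theorem~\ref{thm:iff} concerns the error in state and input. For the output error alone, we prove necessity of~\eqref{eq:ident} only for linear systems.

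\subsection{Special case: Linear systems}
Let
\[
f=\mathsf A_\theta x+\mathsf B_\theta u+\mathsf e_\theta+w,\qquad h=\mathsf C_\theta x+\mathsf D_\theta u+\mathsf g_\theta,
\]
with coefficients that are Lipschitz in $\theta$. Assumption~\ref{ass:reg} holds, in general with $L_1>0$. The drift must then be slow, as in~\cite[App.~F]{K}; fast switching between Schur matrices can cause an instability that bounded inputs cannot offset. The matrix $\mathcal P=\mathcal P_\theta$ does not depend on $z$, and its full column rank is the usual condition for unique setpoints. Under this condition, Assumption~\ref{ass:ident} is necessary even for the bound of~\cite{K}.

\begin{proposition}\label{prop:linear}
Consider a linear system such that $\mathcal P_\theta$ has full column rank for all $\theta$ in a compact set $\Theta$. If some causal controller satisfies~\eqref{eq:Bp} for all constant parameters, for $v=0$, and for all $x_0,\hat\theta_0,w$, then Assumption~\ref{ass:ident} holds.
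\end{proposition}

\section{Analytical examples}
\label{sec:ex}

\subsection{LMS adaptation does not improve on the path length}
The gain from $p=1$ to $p=2$ requires a different estimator. Consider
\begin{equation}\label{eq:exLMS}
x_{k+1}=\theta_kx_k+u_k+w_k,\qquad \Theta=[-0.9,0.9],\quad \X=\U=[-1,1],\quad y=x,\quad \yd=0,
\end{equation}
with all setpoints admitted. Here $\bar z_\theta=0$, and Assumptions~\ref{ass:reg}--\ref{ass:stab} hold with $\cloc=\infty$, so Theorem~\ref{thm:main} applies. The LMS rule of~\cite{K} lets $\hat\theta_{k+1}$ be the projection of $\hat\theta_k+\Gamma\hat x_kr_k(\hat\theta_k)$ onto $\Theta$.

\begin{proposition}\label{prop:LMS}
For~\eqref{eq:exLMS}, take the MPC~\eqref{eq:MPC} with $\kappa=u_s$, $Q=R=1$, any $N,M\geq1$, $\omega\ge1$, $T>0$, and LMS adaptation with any $\Gamma>0$. Then~\eqref{eq:Bp} fails for every $p>1$, even for arbitrarily slow drift.
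\end{proposition}

\subsection{Without the Slater condition the path length is optimal}
It is natural to ask whether $p=2$ is achievable under exactly the hypotheses of~\cite[Thm.~4]{K}. The answer is no. Let $u=(a,b)\in\U=\{0\le b\le a\le1\}$, $\theta=(\theta^{\mathrm a},\theta^{\mathrm b})\in\Theta=[0,1]^2$, and $x\in\R^4$. Define $f=F+w$ with
\begin{equation}\label{eq:exdeg}
F(z,\theta)=\Big(a-\theta^{\mathrm a},\ \ (b+e^{-1/a})(b-\theta^{\mathrm b}a),\ \ b,\ \ b-x^{(3)}\Big),
\end{equation}
where $e^{-1/a}:=0$ for $a\le0$. Let $\X=\{x^{(1)}=x^{(2)}=x^{(4)}=0\}$, $y=x^{(1)}$, and $\yd=0$.

This system is smooth, globally Lipschitz, and affine in $\theta$. A constant input brings it to its steady state in two steps. For each $\theta$ there is exactly one setpoint, namely
\[
\bar u_\theta=(\theta^{\mathrm a},\theta^{\mathrm a}\theta^{\mathrm b}),\qquad \bar x_\theta=(0,0,\theta^{\mathrm a}\theta^{\mathrm b},0),\qquad \bar y_\theta=0,
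\]
and it is Lipschitz in $\theta$. Hence all hypotheses of~\cite[Thm.~4]{K} hold.

\begin{proposition}\label{prop:degenerate}
For~\eqref{eq:exdeg}, no causal controller achieves~\eqref{eq:Bp} with any $p>1$, even if $x_0=0$, $v=0$, and $\|w_k\|\le1$.
\end{proposition}

\subsection{Infeasible targets and parameter-dependent outputs}
\label{sec:ex_target}
In these examples, $\U=[-1,1]$, there are no state constraints, and all setpoints are admitted.

\emph{An infeasible target can be tracked.} Let $x_{k+1}=ax_k+bu_k+w_k$ and $y=x$, with $\theta=(a,b)\in[0,\frac12]\times[1,2]$ and any $\yd>0$. With $g=b/(1-a)\ge1$, we have $\bar u_\theta=\min\{1,\yd/g\}$ and $\bar x_\theta=\min\{g,\yd\}$. Passing to a parameter $\theta'$ with gain $g'$ changes each of them by at most $|g-g'|\bar u_\theta$. The residual in~\eqref{eq:ident} equals $(1-a')|g-g'|\bar u_\theta$. So Assumption~\ref{ass:ident} holds with $\cI=3$.

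\emph{An infeasible target can be impossible to track.} Let $x_{k+1}=(1,\theta)^\top u_k+w_k$ and $y=x$, with $|\theta|\le1$, $\yd=(0,1)$, and $T=I$. Then $\bar u_\theta=\theta/(1+\theta^2)$. The optimal setpoint for $\theta=0$ is an equilibrium of every model, so~\eqref{eq:ident} fails. By Proposition~\ref{prop:linear}, no controller achieves~\eqref{eq:Bp} for any $p$.

\emph{Parameter-dependent outputs.} The same conclusion holds for $x_{k+1}=u_k+w_k$ with $y=x+\theta$, $|\theta|\le1$, and $\yd=0$. Here the measurements carry no information on $\theta$.

\section{Conclusion}
Certainty-equivalent MPC with a periodically updated least-squares fit makes the tracking error exponentially input-to-state stable with respect to noise and parameter increments. The dependence on the increments has the optimal order. The global guarantee holds exactly when the models are uniformly stabilizable and the setpoint is identifiable. It remains open whether a recursive estimator can achieve the same bound, and how the best constants depend on the number of parameters.

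\appendix

\section{Proofs of Section~\ref{sec:setup}}

\begin{proof}[Proof of Proposition~\ref{prop:ident}]
\textbf{Part a).} If~\eqref{eq:ident} fails, there are $\theta_n,\theta_n'$ with
\begin{equation}\label{eq:contra}
\|F(\bar z_{\theta_n},\theta_n')-\bar x_{\theta_n}\|<\tfrac1n\|\bar z_{\theta_n}-\bar z_{\theta_n'}\|.
\end{equation}
Pass to a subsequence with $\theta_n\to\theta$ and $\theta_n'\to\theta'$. By continuity, $F(\bar z_\theta,\theta')=\bar x_\theta$. Since $h(\bar z_\theta)=\yd$ and $\Ss$ is complete, $(\bar z_\theta,\yd)\in\Ss(\theta')$. Assumption~\ref{ass:set} then gives $\bar z_\theta=\bar z_{\theta'}$.

The map $z\mapsto(F(z,\theta_n')-x,\ h(z)-\yd)$ vanishes at $\bar z_{\theta_n'}$. Integrating its Jacobian along the segment to $\bar z_{\theta_n}$ yields
\[
\begin{pmatrix}F(\bar z_{\theta_n},\theta_n')-\bar x_{\theta_n}\\0\end{pmatrix}=\big(\mathcal P(\bar z_{\theta'},\theta')+o(1)\big)(\bar z_{\theta_n}-\bar z_{\theta_n'}).
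\]
With full column rank, this contradicts~\eqref{eq:contra} for large $n$.

\textbf{Part b).} Fix $\theta$ and let $\Lambda(z)=\partial_zF(z,\theta)-(I\ \ 0)$. We first show that $\Lambda(z_s)$ has full row rank for every $s\in\Ss(\theta)$. Suppose that $\nu^\top\Lambda(z_s)=0$ with $\|\nu\|=1$. Fix $n$ and start from $x_s+t\nu$ with small $t>0$. Assumption~\ref{ass:stab} gives a prediction with $\sum_{k<n}\|\tilde z_k-z_s\|^2\le\gamma't^2$, where $\gamma'$ is independent of $n$ and $t$. Hence $\nu^\top(\tilde x_{k+1}-\tilde x_k)=o(t)$, and so $\nu^\top(\tilde x_k-x_s)=t+o(t)$ for $k<n$. Letting $t\to0$ gives $n\le\gamma'$, which is false for large $n$.

By the implicit function theorem, the equilibria near the Slater point form a $C^1$ manifold of dimension $n_u$, and they all belong to $\Ss(\theta)$. By Assumption~\ref{ass:set}, this manifold lies in a Lipschitz image of $\Y(\theta)$. Lipschitz maps do not increase Hausdorff dimension, so the convex set $\Y(\theta)$ has dimension at least $n_u$.

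For $y\in\Y(\theta)$ and $t\in(0,1]$, let $z(t)$ be the setpoint with output $\bar y_\theta+t(y-\bar y_\theta)$. The quotients $(z(t)-\bar z_\theta)/t$ are bounded. Any accumulation point $\zeta$ as $t\to0$ satisfies $\Lambda(\bar z_\theta)\zeta=0$ and $\partial_zh(\bar z_\theta)\zeta=y-\bar y_\theta$. Thus $\partial_zh(\bar z_\theta)$ maps the $n_u$-dimensional space $\ker\Lambda(\bar z_\theta)$ onto a space of dimension at least $n_u$. It is therefore injective on that kernel, which is the rank condition.
\end{proof}

\section{Proof of Section~\ref{sec:adapt}}

\begin{proof}[Proof of Theorem~\ref{thm:LS}]
All epoch indices below lie in $\mathbb I_{[i_0,i_0+P-1]}$. The window of each $\vartheta_j$ is contained in the range of~\eqref{eq:eta}, and $\theta^\circ$ is a candidate in~\eqref{eq:LS}. Hence $\|r_t(\vartheta_j)\|\le\eta$ for every time $t$ in that window. If $j>i$, then $j\tau-H\le(i-1)\tau$, so the window of $\vartheta_j$ contains both $\mathcal I_i$ and the time $a:=i\tau-1$. Therefore
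\begin{equation}\label{eq:fit}
\|r_a(\vartheta_i)\|\le\eta,\qquad \|r_t(\vartheta_j)\|\le\eta\quad\text{for }j>i\text{ and }t\in\mathcal I_i\cup\{a\}.
\end{equation}

\textbf{Part I: General parametrization.} We claim that there is $\epsilon>0$, depending only on $\delta$, $B$, and the system, such that $\|\theta-\theta'\|\le\epsilon$ implies
\begin{equation}\label{eq:calm}
\|\Psi(z)-\Psi(z^\circ)\|\le\delta\|z-z^\circ\|\quad\text{for all }z\in\Z,\qquad \Psi:=F(\cdot,\theta)-F(\cdot,\theta').
\end{equation}
For $\|z-z^\circ\|\le1$, this follows from the convexity of $\Z$ and the uniform continuity of $\partial_zF$ on the compact set $\{z\in\Z:\|z\|\le B+1\}\times\Theta$. For $\|z-z^\circ\|\ge1$, Assumption~\ref{ass:reg} gives
\[
\|\Psi(z)\|+\|\Psi(z^\circ)\|\le(2L+2L_1B+L_1)\,\epsilon\,\|z-z^\circ\|,
\]
which proves the claim.

Partition $\Theta$ into $n_\delta$ cells of diameter at most $\epsilon$. Call $i$ \emph{exceptional} if no $\vartheta_j$ with $j>i$ lies in the cell of $\vartheta_i$. Each cell accounts for at most one exceptional index. For any other $i$, pick such a $j$ and let $\Psi=F(\cdot,\vartheta_i)-F(\cdot,\vartheta_j)$. Since $\Psi(\hat z_t)=r_t(\vartheta_j)-r_t(\vartheta_i)$, we have for $k\in\mathcal I_i$
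\[
r_k(\vartheta_i)=r_k(\vartheta_j)-r_a(\vartheta_j)+r_a(\vartheta_i)-\big(\Psi(\hat z_k)-\Psi(\hat z_a)\big).
\]
Now~\eqref{eq:fit} and~\eqref{eq:calm} give~\eqref{eq:good} with $c_\delta=3$.

\textbf{Part II: Affine parametrization.} Write $F(z,\theta)=F_0(z)+G(z)\theta$ and $\mathcal L=\operatorname{span}(\Theta-\Theta)$. This space has a basis of differences $\theta-\theta'$, and for each of them $G(\cdot)(\theta-\theta')$ is $2L$-Lipschitz. So there is $L_G>0$ with $\|(G(z)-G(z'))e\|\le L_G\|e\|\|z-z'\|$ for all $e\in\mathcal L$.

Let $\epsilon=\delta/L_G$ and $\xi_i=\vartheta_i-\theta^\circ$. Scan the indices from last to first. Call $i$ exceptional if $\xi_i$ has distance more than $\epsilon$ from the span of the exceptional $\xi_j$ with $j>i$. Exceptional vectors are linearly independent, so there are at most $n_\theta$ of them.

For any other $i$, orthogonal projection gives $\xi_i=\sum_jg_j\xi_j+e$ with $e\in\mathcal L$ and $\|e\|\le\epsilon$, where $j$ runs over the $m\le n_\theta$ exceptional indices larger than $i$. These $\xi_j$ span a parallelepiped of volume at least $\epsilon^m$. They and the projection of $\xi_i$ have norm at most $\operatorname{diam}\Theta$. By Cramer's rule, $|g_j|\le\bar g:=\max\{1,\operatorname{diam}\Theta/\epsilon\}^{n_\theta}$. Since the residuals are affine in $\theta$,
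\[
r_t(\vartheta_i)=r_t(\theta^\circ)+\sum\nolimits_jg_j\big(r_t(\vartheta_j)-r_t(\theta^\circ)\big)-G(\hat z_t)e .
\]
Subtract this identity at $t=a$ from the one at $t=k\in\mathcal I_i$. With~\eqref{eq:fit}, we obtain
\[
\|r_k(\vartheta_i)\|\le(3+4n_\theta\bar g)\eta+\delta\|\hat z_k-\hat z_a\|,
\]
which implies~\eqref{eq:good}.
\end{proof}

\section{Proofs of Section~\ref{sec:global}: the MPC}
Write $V=V(x,\theta)$, let $\ell_0,\dots,\ell_{N-1}$ be the optimal stage costs, and set $\phi^\star=\phi(s^\star)$. Note that $\phi\ge0$ on $\Ss(\theta)$. If $V\le\bar\J$, then
\begin{equation}\label{eq:upper}
V\le\bar\gamma\|x-x_s\|_Q^2+\phi(s)\qquad\text{for every }s\in\Ss(\theta).
\end{equation}
Indeed, for $\|x-x_s\|_Q^2\le\cloc$ this is Assumption~\ref{ass:stab}, and otherwise $V\le\bar\J\le\bar\gamma\|x-x_s\|_Q^2$.

\begin{proof}[Proof of Proposition~\ref{prop:RDP}]
By~\eqref{eq:upper} with $s=s^\star$, the cost $J=V-\phi^\star$ satisfies $J\le\min\{\bar\J,\bar\gamma\ell_0\}$. Some $k\in\mathbb I_{[1,N-1]}$ has $\ell_k\le J/(N-1)$, and hence $\ell_k\le\cloc$. At the successor state, keep $s^\star$ and apply $\tilde u_1,\dots,\tilde u_{k-1}$. Continue with the inputs that Assumption~\ref{ass:stab} provides at $\tilde x_k$ for the horizon $N-k+1$. This candidate costs at most $V-\ell_0+\gamma\ell_k$. So~\eqref{eq:RDP} holds with $\alpha=1-\gamma\bar\gamma/(N-1)$.
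\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
The point $\bar y_\theta$ is the projection of $\yd$ onto the convex set $\Y(\theta)$, so $\phi(s)\ge\|y_s-\bar y_\theta\|_T^2$. Assumption~\ref{ass:set} gives $\|z_{s^\star}-\bar z_\theta\|\le L_g\sqrt{\phi^\star}$. Also, $\|(x,\pi(x,\theta))-z_{s^\star}\|\le C\sqrt{\ell_0}$. As $\ell_0,\phi^\star\le V$, this proves~\eqref{eq:W2} for a suitable $c_0$.

Staying at the optimal setpoint costs nothing, so $V(\bar x_\theta,\theta)=0$. For fixed $(\theta,\mathbf u,s)$, the quantity $\sqrt{\J_N+\phi}$ is the Euclidean norm of a vector whose entries are Lipschitz in $x$, with a constant independent of $(\theta,\mathbf u,s)$. A minimum of such functions has the same Lipschitz constant, which proves~\eqref{eq:W1}.

Finally, let $V\le\bar\J$. Set $\beta=2\bar\gamma\sigma_{\max}(Q)L_g^2$ and $t=1/(1+2\beta)$. Let $s$ be the setpoint with output $(1-t)y_{s^\star}+t\bar y_\theta$. By convexity, $\phi(s)\le(1-t)\phi^\star$, and by Assumption~\ref{ass:set}, $\|x_s-x_{s^\star}\|^2\le L_g^2t^2\phi^\star$. Then~\eqref{eq:upper} yields
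\[
V\le2\bar\gamma\ell_0+(\beta t^2+1-t)\phi^\star\le2\bar\gamma\ell_0+(1-t/2)V .
\]
Hence $\ell_0\ge tV/(4\bar\gamma)$, and~\eqref{eq:RDP} gives~\eqref{eq:W3} with $\rho^2=1-\alpha t/(4\bar\gamma)$.
\end{proof}

\section{Proofs of Section~\ref{sec:global}: the closed loop}
\label{app:main}
We allow a finite $\bar W$ throughout, so that the estimates can be reused for Theorem~\ref{thm:regional}.

\begin{lemma}\label{lem:setpoint}
Under Assumptions~\ref{ass:reg} and~\ref{ass:ident}, $B=\sup_\theta\|\bar z_\theta\|$ is finite, and $\theta\mapsto\bar z_\theta$ is Lipschitz with constant $L_z=\cI(L+L_1B)$. Moreover, for all $z\in\Z$ and $\theta,\theta'\in\Theta$,
\begin{equation}\label{eq:key}
\|\bar z_\theta-\bar z_{\theta'}\|\le\cI\big(2L\|z-\bar z_\theta\|+\|F(z,\theta)-F(z,\theta')\|\big).
\end{equation}
\end{lemma}
\begin{proof}
The residual in~\eqref{eq:ident} equals $F(\bar z_\theta,\theta')-F(\bar z_\theta,\theta)$. Its norm is at most $(L+L_1\|\bar z_\theta\|)\|\theta-\theta'\|$. Fixing $\theta$ shows boundedness, and the Lipschitz bound follows. Inequality~\eqref{eq:key} holds because $F(\cdot,\theta')-F(\cdot,\theta)$ is $2L$-Lipschitz.
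\end{proof}

Let $a_m=mH+\tau-1$. For $m\ge0$, \emph{block} $m$ consists of the times $a_m<k\le a_{m+1}$, that is, of the epochs $mP+1,\dots,(m+1)P$. Write $W_k=W(\hat x_k,\hat\theta_k)$.

\begin{lemma}\label{lem:block}
Consider the closed loop under the conditions of Theorem~\ref{thm:main} or~\ref{thm:regional}. Fix $m\ge0$ and $\theta^\circ\in\Theta$. Let $z^\circ=\bar z_{\theta^\circ}$ and $e_k^\circ=\|\hat z_k-z^\circ\|$, and define $\eta$ by~\eqref{eq:eta} with $i_0=mP+1$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item For all $k$ in block $m$, $\max\{e_k^\circ,W_k\}\le A^H(e_{a_m}^\circ+\eta)$.
\item If $W_k\le\bar W$ throughout block $m$, then $e^\circ_{a_{m+1}}\le\frac14e^\circ_{a_m}+C\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an epoch $i$ of the block, let $a=i\tau-1$, $\sigma_i=e_a^\circ$, and $b_i=\|\bar z_{\vartheta_i}-z^\circ\|$. We use repeatedly that $F(\hat z_t,\vartheta_i)-F(\hat z_t,\theta^\circ)=r_t(\theta^\circ)-r_t(\vartheta_i)$.

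\textbf{Part I: Every epoch has bounded growth.} By Theorem~\ref{thm:LS}, both $r_a(\vartheta_i)$ and $r_a(\theta^\circ)$ have norm at most $\eta$. So~\eqref{eq:key} with $(z,\theta,\theta')=(\hat z_a,\theta^\circ,\vartheta_i)$ gives
\[
b_i\le2L\cI(\sigma_i+\eta).
\]
Let $k\in\mathcal I_i$, and let $g\ge\sigma_i+\eta$ satisfy $e_{k-1}^\circ+\eta\le g$. Since $\hat x_k=F(\hat z_{k-1},\theta^\circ)+r_{k-1}(\theta^\circ)$, we have $\|\hat x_k-\bar x_{\theta^\circ}\|\le Lg$. By~\eqref{eq:W1} and~\eqref{eq:W2},
\[
W_k\le c(Lg+b_i)\le3cL\cI\,g,\qquad e_k^\circ+\eta\le W_k+b_i+\eta\le Ag .
\]
Induction on $k$ yields
\begin{equation}\label{eq:growth}
\max\{W_k,\ e_k^\circ+\eta\}\le A^{k-a}(\sigma_i+\eta),\qquad k\in\mathcal I_i.
\end{equation}
In particular, $\sigma_{i+1}+\eta\le A^\tau(\sigma_i+\eta)$. This proves~(i).

\textbf{Part II: A good epoch halves the error.} If epoch $i$ is good, then~\eqref{eq:good} and~\eqref{eq:growth} give
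\[
\|r_k(\vartheta_i)\|\le\bar r:=2\delta A^\tau(\sigma_i+\eta)+c_\delta\eta,\qquad k\in\mathcal I_i .
\]
Since $\hat x_{k+1}=F(\hat z_k,\vartheta_i)+r_k(\vartheta_i)$, properties~\eqref{eq:W1} and~\eqref{eq:W3} give $W_{k+1}\le\rho W_k+c\bar r$ whenever $k,k+1\in\mathcal I_i$. By~\eqref{eq:growth}, $W_{a+1}\le A(\sigma_i+\eta)$. So at the last time $k=a+\tau$ of the epoch,
\[
W_k\le A\rho^{\tau-1}(\sigma_i+\eta)+\frac{c\,\bar r}{1-\rho}.
\]
Now apply~\eqref{eq:key} with the roles of the parameters exchanged, $(z,\theta,\theta')=(\hat z_k,\vartheta_i,\theta^\circ)$. Together with~\eqref{eq:W2}, it gives $b_i\le\cI(2LW_k+\bar r+\eta)$. Therefore
\[
\sigma_{i+1}\le W_k+b_i\le3L\cI W_k+\cI(\bar r+\eta)\le A^2\rho^{\tau-1}(\sigma_i+\eta)+\frac{A\,\bar r}{1-\rho}+\cI\eta .
\]
By~\eqref{eq:design}, the first two terms each contribute at most $\sigma_i/4$ plus a multiple of $\eta$. Hence $\sigma_{i+1}\le\frac12\sigma_i+C\eta$.

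\textbf{Part III: Counting.} At most $n_\delta$ of the $P$ epochs are not good. Chaining Parts~I and~II gives
\[
e^\circ_{a_{m+1}}\le(2A^\tau)^{n_\delta}2^{-P}e^\circ_{a_m}+C\eta,
\]
and the leading factor is at most $\frac14$ by~\eqref{eq:design}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $e_k=\|\hat z_k-\bar z_{\theta_k}\|$. By~\eqref{eq:sys} and Assumption~\ref{ass:reg},
\begin{equation}\label{eq:res}
\|r_j(\theta)\|\le L\mu_j+\mu_{j+1}+(L+L_1\|\hat z_j\|)\|\theta_j-\theta\|\qquad\text{for all }\theta\in\Theta.
\end{equation}

\textbf{Part I: Before the first update.} As long as the estimate equals $\hat\theta_0$, \eqref{eq:W1}, \eqref{eq:W2}, \eqref{eq:res}, and Lemma~\ref{lem:setpoint} give
\begin{align*}
e_k&\le c\|\hat x_k-\bar x_{\theta_k}\|+(c+1)\Big(\E_0+L_z\sum\nolimits_{j<k}\mu_j\Big),\\
\|\hat x_{k+1}-\bar x_{\theta_{k+1}}\|&\le Le_k+(L+L_z)\mu_k+\mu_{k+1}.
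\end{align*}
Also $\|\hat x_0-\bar x_{\theta_0}\|\le\E_0+\mu_0$. On any such interval of fixed length, induction gives
\begin{equation}\label{eq:init}
e_k\le C\Big(\E_0+\sum\nolimits_{j\le k}\mu_j\Big).
\end{equation}

\textbf{Part II: A recursion over blocks.} Define
\[
S_m=e_{a_m},\qquad E_m=\max_{a_m<k\le a_{m+1}}e_k,\qquad \M_m=\sum_{j=a_{m-1}+1}^{a_{m+1}+1}\mu_j,
\]
where negative times are omitted; in particular $E_{-1}=\max_{0\le k<\tau}e_k$. Apply Lemma~\ref{lem:block} with $\theta^\circ=\theta_{a_m}$, call the resulting noise level $\eta_m$, and set $\xi_m=\eta_m+\M_m$. The times $j$ in~\eqref{eq:eta} satisfy $a_{m-1}<j\le a_{m+1}$. For these times,
\[
\|\theta_j-\theta^\circ\|\le\M_m,\qquad L_1\|\theta_j-\theta^\circ\|\le H\bar\delta,\qquad \|\hat z_j\|\le B+e_j,\qquad |e_j-e_j^\circ|\le L_z\M_m .
\]
By~\eqref{eq:res} and Lemma~\ref{lem:block}, there is $C_*\ge1$, independent of $\bar\delta$, such that
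\begin{subequations}
\begin{align}
\xi_m&\le C_*\M_m+C_*\bar\delta\,(E_{m-1}+E_m),\label{eq:a}\\
\max\{E_m,W_k\}&\le C_*(S_m+\xi_m)\qquad\text{for $k$ in block $m$},\label{eq:b}\\
S_{m+1}&\le\tfrac14S_m+C_*\xi_m\qquad\text{if $W_k\le\bar W$ throughout block $m$}.\label{eq:c}
\end{align}
\end{subequations}
Set $\bar\delta=1/(256C_*^3)$ and $U_m=S_m+E_{m-1}/(8C_*)$. Inserting~\eqref{eq:b} into~\eqref{eq:a} and solving for $\xi_m$ gives
\[
\xi_m\le2C_*\M_m+\frac{U_m}{16C_*}.
\]
With~\eqref{eq:b}, it follows that
\begin{equation}\label{eq:Wblock}
W_k\le2C_*U_m+2C_*^2\M_m\qquad\text{for $k$ in block $m$}.
\end{equation}
If $W_k\le\bar W$ throughout the block, then~\eqref{eq:b} and~\eqref{eq:c} give
\begin{equation}\label{eq:rec}
U_{m+1}\le\tfrac38S_m+2C_*\xi_m\le\tfrac12U_m+4C_*^2\M_m .
\end{equation}

\textbf{Part III: The convolution bound.} Since $\bar W=\infty$, \eqref{eq:rec} holds for all $m$. By~\eqref{eq:init}, $U_0\le C(\E_0+\M_0)$. So for $k$ in block $m$,
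\[
e_k\le8C_*U_{m+1}\le C2^{-m}\E_0+C\sum_{l=0}^m2^{l-m}\M_l .
\]
The signals $w_j,v_j,\Delta\theta_j$ with $j>k$ do not affect $e_k$, so we may set them to zero. We have $k\le(m+2)H$, and every time $j$ in $\M_l$ satisfies $j\ge(l-1)H$. With $\lambda=2^{-1/H}$, this gives $2^{-m}\le4\lambda^k$ and $2^{l-m}\le8\lambda^{k-j}$. Each $j$ occurs in at most three of the sums $\M_l$. Since $\|z_k-\bar z_{\theta_k}\|\le e_k+\mu_k$, we obtain~\eqref{eq:ISS} for $k\ge\tau$. For $k<\tau$, it follows from~\eqref{eq:init}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:energy}]
Young's convolution inequality applied to~\eqref{eq:ISS} gives
\begin{equation}\label{eq:young}
\sum_{k=0}^{K-1}\|z_k-\bar z_{\theta_k}\|^2\le\frac{2C^2}{1-\lambda^2}\,\E_0^2+\frac{2C^2}{(1-\lambda)^2}\sum_{k=0}^{K-1}\mu_k^2 .
\end{equation}
To obtain~\eqref{eq:Bp}, use $\|y_k-\bar y_{\theta_k}\|\le L\|z_k-\bar z_{\theta_k}\|$, $\|x_k\|_\X\le\|x_k-\bar x_{\theta_k}\|$, and $\E_0\le\|x_0-\bar x_{\theta_0}\|+L_z\|\hat\theta_0-\theta_0\|$. The hypotheses of~\cite[Thm.~4]{K} give Assumptions~\ref{ass:reg}, \ref{ass:set}, and~\ref{ass:stab} with $L_1=0$ and $\cloc=\infty$. With the Slater condition, Proposition~\ref{prop:ident} gives Assumption~\ref{ass:ident}, so Theorem~\ref{thm:main} applies.
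\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
The implication (iv)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(ii) follows from~\eqref{eq:young}. Under~(iii), Assumption~\ref{ass:set} is void, and Assumption~\ref{ass:stab} holds with $\cloc=\infty$ because $\ell(z,s)\le C\|z-z_s\|^2$. So Proposition~\ref{prop:RDP} and Theorem~\ref{thm:main} give~(iv).

It remains to show (ii)$\Rightarrow$(iii). Taking $\hat\theta_0=\theta$ and $w=0$ gives the required inputs, with $\gamma_0=C_2$. If moreover $x_0=\bar x_\theta$, then $z_k=\bar z_\theta$ for all $k$. Thus the controller initialized with $\theta$ answers the constant measurement $\bar x_\theta$ with the constant input $\bar u_\theta$.

Keep $\hat\theta_0=\theta$ and $x_0=\bar x_\theta$, but let the true parameter be $\theta'$ and let $w_k=w:=\bar x_\theta-F(\bar z_\theta,\theta')$. By induction the measurements are unchanged, so again $z_k=\bar z_\theta$. Then~(ii) reads
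\[
K\|\bar z_\theta-\bar z_{\theta'}\|^2\le C_1K\|w\|^2+C_2\|\bar x_\theta-\bar x_{\theta'}\|^2+\beta(\theta,\theta').
\]
Dividing by $K$ and letting $K\to\infty$ gives~\eqref{eq:ident} with $\cI=\max\{1,\sqrt{C_1}\}$.
\end{proof}

\section{Proof of Section~\ref{sec:regional}}

\begin{proof}[Proof of Theorem~\ref{thm:regional}]
\textbf{Part a).} We use the notation of Appendix~\ref{app:main} and take $\epsilon$ with $L_1\epsilon\le\bar\delta$. We have $\M_m\le(2H+1)\epsilon$. By~\eqref{eq:init}, $U_0\le\bar C\epsilon$ for some constant $\bar C\ge8C_*^2(2H+1)$. Decrease $\epsilon$ so that
\[
\big(2C_*\bar C+2C_*^2(2H+1)\big)\epsilon\le\bar W .
\]
If $U_m\le\bar C\epsilon$, then~\eqref{eq:Wblock} gives $W_k\le\bar W$ throughout block $m$. So~\eqref{eq:rec} applies and gives $U_{m+1}\le\bar C\epsilon$. By induction, \eqref{eq:rec} holds for all $m$. Setting future signals to zero preserves $\mu_j\le\epsilon$, so Part~III of the proof of Theorem~\ref{thm:main} applies unchanged.

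\textbf{Part b).} Let $\epsilon_{\mathrm a}$ be the constant from part~a), and choose $k_0$ with $\rho^{k_0}\bar W\le\epsilon_{\mathrm a}/2$. Let $\epsilon\le\epsilon_{\mathrm a}$. For $k\le k_0$ we have $\|\theta_k-\hat\theta_0\|\le(k_0+1)\epsilon$. If $k<k_0$ and $W_k\le\bar W$, then $\|\hat z_k\|\le B+\bar W$ by~\eqref{eq:W2}. Hence~\eqref{eq:res} gives $\|r_k(\hat\theta_0)\|\le C\epsilon$, and so
\[
W_{k+1}\le\rho W_k+C\epsilon .
\]
Since $W_0\le\bar W$, for small $\epsilon$ this keeps $W_k\le\bar W$ up to time $k_0$ and gives $W_{k_0}\le\epsilon_{\mathrm a}/2+C\epsilon$. The initial error of the process restarted at $k_0$ is
\[
\E':=\|x_{k_0}-\bar x_{\theta_{k_0}}\|+\|\bar z_{\hat\theta_0}-\bar z_{\theta_{k_0}}\|\le W_{k_0}+\epsilon+2L_z(k_0+1)\epsilon,
\]
which is at most $\epsilon_{\mathrm a}$ for small $\epsilon$. Thus part~a) applies from time $k_0$. By~\eqref{eq:init}, the errors up to time $k_0$ obey~\eqref{eq:ISS}, and $\E'\le C(\E_0+\sum_{j\le k_0}\mu_j)$. Since $k_0$ is fixed, combining the two bounds gives~\eqref{eq:ISS} for all $k$.
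\end{proof}

\section{Proofs of Sections~\ref{sec:disc} and~\ref{sec:ex}}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Take $\theta_k=\hat\theta_0=\theta$, $x_0=\bar x_\theta$, and $w=0$. Then~\eqref{eq:Bp} forces $y_k=\bar y_\theta$ for all $k$. The formal power series $Z(\zeta)=\sum_k(z_k-\bar z_\theta)\zeta^k$ therefore satisfies
\[
\begin{pmatrix}\zeta\mathsf A_\theta-I&\zeta\mathsf B_\theta\\ \mathsf C_\theta&\mathsf D_\theta\end{pmatrix}Z(\zeta)=0 .
\]
This matrix has full column rank at $\zeta=1$, so one of its maximal minors is a non-zero polynomial. Formal power series have no zero divisors, hence $Z=0$ and $z_k=\bar z_\theta$.

Now let the true parameter be $\theta'$, masked by $w_k=\bar x_\theta-F(\bar z_\theta,\theta')$ as in the proof of Theorem~\ref{thm:iff}. Again $z_k=\bar z_\theta$, and letting $K\to\infty$ in~\eqref{eq:Bp} gives
\[
\|h(\bar z_\theta,\theta')-\bar y_{\theta'}\|^2\le C_1\|F(\bar z_\theta,\theta')-\bar x_\theta\|^2 .
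\]
The two vectors in this inequality are the two blocks of $\mathcal P_{\theta'}(\bar z_\theta-\bar z_{\theta'})$. The smallest singular value of $\mathcal P_{\theta'}$ is bounded away from zero on $\Theta$, so~\eqref{eq:ident} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LMS}]
For small $|x|$, uniformly in the estimate $\hat\theta$, the constraints and penalties in~\eqref{eq:MPC} are inactive. The cost-to-go from the second stage is then $\varpi(\tilde x_1-x_s)^2$ with some $\varpi\ge1$. Minimizing over the first input gives
\[
u-u_s=-\frac{\hat\theta\varpi}{1+\varpi}(x-x_s),\qquad u_s=(1-\hat\theta)x_s .
\]
The remaining cost is $q(x-x_s)^2+Tx_s^2$ with $q\ge1$, so $x_s=\chi x$ with $\chi\in(0,1)$. Therefore
\[
\pi(x,\hat\theta)=\Big[\chi(1-\hat\theta)-(1-\chi)\frac{\hat\theta\varpi}{1+\varpi}\Big]x,
\]
and the bracket is at least $0.4$ when $\hat\theta\le-0.8$.

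Let $v=0$, $x_0=0$, and $\hat\theta_0=\theta_0=-0.9$. Move the parameter to $0.9$ in $n$ equal steps and then keep it there. Let $w_n=1/n$, and $w_k=0$ otherwise. Then $x_k=0$ for $k\le n$, $x_{n+1}=1/n$, and $\hat\theta_{n+1}=-0.9$. From then on, $|\hat\theta_{k+1}-\hat\theta_k|\le1.8\,\Gamma x_k^2$.

If~\eqref{eq:Bp} held with $p>1$, then $\sum_kx_k^2\le C_1(n^{-2}+1.8^pn^{1-p})$, which tends to zero as $n\to\infty$. For large $n$, the state would thus stay small and $\hat\theta_k\le-0.8$ for all $k$. But then $x_{k+1}\ge1.3\,x_k$ for all $k>n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:degenerate}]
Suppose that a causal controller achieves~\eqref{eq:Bp} with $p>1$. Note that $\|x\|_\X^2=(x^{(1)})^2+(x^{(2)})^2+(x^{(4)})^2$. Fix $t\in(0,1]$, and let $x_0=0$ and $\hat\theta_0=\theta_0=(t,0)$.

If the parameter is constant and $w=0$, the right-hand side of~\eqref{eq:Bp} is zero. Hence $x_k^{(1)}=x_k^{(4)}=0$ for all $k$, which forces $u_k=(t,0)$ and $x_k=0$. So the controller answers zero measurements with the input $(t,0)$.

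Next, let $n=\lceil e^{1/t}\rceil$ and $\theta_k=(t,\min\{k/n,1\})$. Let $w_k=(0,\,te^{-1/t}k/n,\,0,\,0)$ for $k<n$, and $w_k=0$ afterwards. By induction, $x_k=0$ and $u_k=(t,0)$ for $k\le n$. By~\eqref{eq:Bp},
\begin{equation}\label{eq:budget}
\sum_{k\ge0}\|x_k\|_\X^2\le C_1\big(ne^{-2/t}+n^{1-p}\big)\le C_1\big(2e^{-1/t}+e^{-(p-1)/t}\big).
\end{equation}
For $k\ge n$ the parameter is $(t,1)$. Since the sum is finite, $a_k\to t$ and $(b_k+e^{-1/a_k})(b_k-a_k)\to0$, so $b_k\to t$. Let $k>n$ be the first time with $b_k\ge t/4$. There are three cases.
\begin{itemize}[itemsep=0pt]
\item If $b_k>t/2$, then $x^{(4)}_{k+1}=b_k-b_{k-1}>t/4$.
\item If $a_k\le3t/4$, then $|x^{(1)}_{k+1}|\ge t/4$.
\item Otherwise, $|x^{(2)}_{k+1}|\ge b_k(a_k-b_k)\ge t^2/16$.
\end{itemize}
In every case, the left-hand side of~\eqref{eq:budget} is at least $t^4/256$. This contradicts~\eqref{eq:budget} for small $t$.
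\end{proof}

\end{document}
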